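\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A uniform bound for left-orderable cyclic branched covers]
{A uniform bound for left-orderable cyclic branched covers of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a special alternating two-bridge knot of genus $g$. We prove that the $n^{th}$ cyclic branched cover of $K$ has a left-orderable fundamental group for every $n\geq 9$ if $g=1$, and for every $n\geq 2g+1$ if $g\geq 2$. The bounds previously known for this class grow with the twisting parameters of $K$. For two-bridge knots of genus one, only the degrees $6$, $7$ and $8$ remain undecided. In place of $SL(2,\R)$ representations, we construct representations into the group of germs at infinity of homeomorphisms of the line.
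\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
A nontrivial group is \emph{left-orderable} if it carries a total order that is preserved by left multiplication. According to the L-space conjecture of Boyer, Gordon and Watson \cite{bgw}, the irreducible rational homology spheres with left-orderable fundamental group are exactly those that are not L-spaces.

For a knot $K$ in $S^3$, write $X_K$ for its exterior and $X_K^{(n)}$ for its $n^{th}$ cyclic branched cover. Every nontrivial two-bridge knot has a fraction of the form
\[
\frac pq=2a_1-\cfrac{1}{2a_2-\cfrac{1}{\ddots-\cfrac{1}{2a_{2g}}}},\qquad a_i\in\Z\setminus\{0\}.
\]
We denote this knot by $K(a_1,\dots,a_{2g})$. Its genus is $g$ and its signature is $\pm\sum\operatorname{sign}(a_i)$. When the signs of the $a_i$ alternate, no cyclic branched cover has a left-orderable fundamental group \cite{dpt,ter,bgw}. In the other direction, the following is known.
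\begin{itemize}
\item Hu \cite{hu} proved that $\pi_1(X_K^{(n)})$ is left-orderable for all large $n$ when $p\equiv 3 \bmod 4$. Gordon \cite{gor} extended this to two-bridge knots of nonzero signature, and Dunfield and Rasmussen \cite{dr} to small knots with nonconstant Levine--Tristram signature.
\item For $K(a,b)$ with $a,b\geq 1$, Tran \cite{tran} obtained left-orderability for
\begin{equation}\label{equ:tran}
n\geq \pi\big/\arccos\sqrt{1-(4ab)^{-1}},
\end{equation}
which is roughly $n\geq 2\pi\sqrt{ab}$.
\item Turner \cite{tur} showed that $n\geq 5$ suffices for the double twist knots of genus at least two and for one further family. She asked whether the threshold for left-orderability can be arbitrarily large as the knot varies.
\end{itemize}
All of these results come from $SL(2,\R)$ representations, through the criterion of \cite[Theorem 3.1]{hu} and \cite[Theorem 6]{bgw}. The pseudo-Anosov method of Boyer, Gordon and Hu \cite{bgh} requires a non-meridional degeneracy locus, and they show that alternating knots never have one.

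We study the knots for which all $a_i$ have the same sign. These are the special alternating two-bridge knots, that is, the two-bridge knots with $|\sigma(K)|=2g$. They satisfy Hu's condition $p\equiv 3\bmod 4$ whenever $g$ is odd. Passing to the mirror image, we may assume that the $a_i$ are positive. As the $a_i$ grow, the roots of the Alexander polynomial tend to $1$. Hence, for fixed $n$, the signed count in \cite{dr} of $SL(2,\R)$ representations with meridian of order $n$ is eventually zero, and the bound obtained there tends to infinity, as \eqref{equ:tran} does. Our main result is that the true threshold stays bounded.

\begin{theorem*}[Theorem \ref{thm:tb}]
Let $K=K(a_1,\dots,a_{2g})$ with all $a_i\geq 1$. Then $\pi_1(X_K^{(n)})$ is left-orderable for all $n\geq 9$ if $g=1$, and for all $n\geq 2g+1$ if $g\geq 2$.
\end{theorem*}

In genus one, this covers every knot in Hu's theorem and is within three of the best possible bound. Indeed, no genus one two-bridge knot has a left-orderable cover of degree $n\leq 5$ \cite{dpt,gl,ba}.

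The statement one would like to have is that a single absolute bound works for every two-bridge knot whose signs $a_i$ do not alternate. We do not prove this. Our argument needs all signs to agree, our bound depends on the genus, and we do not decide the degrees $n=6,7,8$ in genus one.

\subsection{Plan of the paper}
In {\bf Section 2} we present $\pi_1(X_K^{(n)})$, and we show in Lemma \ref{lem:in} that a periodic sequence of ``bendings'' of a tuple of homeomorphisms of $\R$ gives a representation of this group by germs at $+\infty$.

{\bf Section 3} contains our criterion, Theorem \ref{thm:cri}. It starts from a suitable representation for the torus knot $K(1,\dots,1)$ and yields left-orderability for all positive $a_i$ at once. Two facts drive the proof. First, an $a^{th}$ root $x$ of a homeomorphism can be chosen so that $x^{a-1}$ hardly moves one prescribed point. Second, a power of the monodromy of the torus knot is a boundary twist, which shifts the line upward. Together they allow us to solve the relations recursively toward $+\infty$.

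In {\bf Section 4} we obtain the required representation from a hyperbolic triangle group and prove the main theorem.

Several ingredients have well-known sources. The operations on tuples are built from Wada's braid action \cite{wada}, and they reflect the description of $X_K^{(n)}$ as a double branched cover in \cite{mv,it}. Triangle groups underlie the orderability of branched covers of torus knots \cite{gl}. That homeomorphisms are more flexible than M\"obius maps is the theme of \cite{jn,cw}. Boundary twisting was used to construct foliations in \cite{rob}, and to order cyclic branched covers of fibered knots in \cite{bh}.

\section{Cyclic branched covers and tuples of homeomorphisms}

Throughout, $K=K(a_1,\dots,a_k)$ with $k=2g$ and all $a_i\geq 1$. We set $d=k+1$, an odd number. We begin with a form of Lin's presentation \cite{lin}; compare \cite{mv}.

\begin{lemma}\label{lem:pres}
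The group $\pi_1(X_K^{(n)})$ has generators $x_{i,\ell}$, for $1\leq i\leq k$ and $\ell\in\Z/n$, and relations
\begin{equation}\label{equ:rel}
x_{i,\ell}^{a_i}\,x_{i+1,\ell}^{-1}=x_{i-1,\ell+1}^{-1}\,x_{i,\ell+1}^{a_i},
\end{equation}
where $x_{0,\ell}=x_{k+1,\ell}=1$.
\end{lemma}

\begin{proof}
Up to mirror image, $K$ is obtained from the four-strand braid $\sigma_2^{2a_1}\sigma_1^{2a_2}\cdots\sigma_2^{2a_{k-1}}\sigma_1^{2a_k}$ by joining the strands $(1,2)$, $(3,4)$ at the top and $(2,3)$, $(1,4)$ at the bottom. At each level, the standard meridians satisfy $m_1m_2m_3m_4=1$, and $Z=m_4^{-1}$ does not depend on the level.

Let $y_i$ be the product of the two meridians in the $i^{th}$ twist region. Thus $y_i=m_2m_3$ for odd $i$ and $y_i=m_1m_2$ for even $i$. Let $y_0$ be $m_1m_2$ at the top and let $y_{k+1}$ be $m_2m_3$ at the bottom. The closing arcs impose $y_0=y_{k+1}=1$. The $i^{th}$ region conjugates its two meridians by $y_i^{a_i}$. Following $m_3=(m_1m_2)^{-1}Z$ through the odd regions and $m_1=Z(m_2m_3)^{-1}$ through the even ones, we get the defining relations
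\[
y_{i+1}^{-1}Z=y_i^{-a_i}y_{i-1}^{-1}Z\,y_i^{a_i}\quad(i\text{ odd}),\qquad
Zy_{i+1}^{-1}=y_i^{-a_i}Z\,y_{i-1}^{-1}y_i^{a_i}\quad(i\text{ even}).
\]
In terms of $x_i=Z^{\lfloor (i-1)/2\rfloor}y_iZ^{-\lfloor (i-1)/2\rfloor}$, both become
\[
x_i^{a_i}x_{i+1}^{-1}=Z\,x_{i-1}^{-1}x_i^{a_i}\,Z^{-1}.
\]
Since $k$ is even, every $x_i$ is null-homologous. Apply the Reidemeister--Schreier method with $x_{i,\ell}=Z^\ell x_iZ^{-\ell}$, and kill $Z^n$.
\end{proof}

Let $H=\mathrm{Homeo}_+(\R)$. A \emph{tuple} is an element $\f=(f_0,\dots,f_k)$ of $H^d$, with indices read modulo $d$. Its \emph{rotation} $R\f$ is defined by
\[
(R\f)_l=f_0f_{l+1}^{-1}f_0,
\]
and its two alternating products are
\[
A(\f)=f_0f_1^{-1}f_2\cdots f_{k-1}^{-1}f_k,\qquad B(\f)=f_kf_{k-1}^{-1}\cdots f_2f_1^{-1}f_0.
\]

A \emph{chord} is a two-element subset $c=\{i,j\}$ of $\Z/d$, always written with $0\leq i<j\leq k$. Put $W_c(\f)=f_i^{-1}f_j$. Suppose that $u\in H$ commutes with $W_c(\f)$, and let $\bar u=f_iuf_i^{-1}=f_juf_j^{-1}$. The \emph{bending} of $\f$ along $c$ by $u$ is the tuple $\f^{c,u}$ with entries
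\[
(\f^{c,u})_l=\begin{cases}
f_lu & \text{if } l=i\text{ or }l=j,\\
\bar uf_lu & \text{if } i<l<j,\\
f_l&\text{otherwise.}
\end{cases}
\]
Note that $u$ is determined by the $i^{th}$ entries of $\f$ and $\f^{c,u}$.

\begin{lemma}\label{lem:rot}
Let $\f$ be a tuple, $c=\{i,j\}$ a chord and $W=W_c(\f)$.
\begin{enumerate}
\item Rotation and bending preserve $A=A(\f)$ and $B=B(\f)$.
\item $(R^d\f)_l=Af_l^{-1}B$, and hence $(R^{2d}\f)_l=AB^{-1}f_lA^{-1}B$.
\item $R(\f^{c,u})=(R\f)^{c-1,u'}$, where $u'$ and $W'=W_{c-1}(R\f)$ are given by
\[
(W',u')=\begin{cases}
(W,u)&\text{if } i=0,\\
(\gamma W^{-1}\gamma^{-1},\gamma u^{-1}\gamma^{-1}),\ \ \gamma=f_0^{-1}f_i,&\text{if } i>0.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $R\f$, the factors $f_0^{\pm1}$ cancel between consecutive terms of each product. For $\f^{c,u}$, the factors $u^{\pm1}$ and $\bar u^{\pm1}$ cancel in the same way, once we use $f_iu=\bar uf_i$ and $f_ju=\bar uf_j$ at the two ends of the chord.

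(2) By induction on $m$, we have $(R^m\f)_l=P_mf_{l+m}^{(-1)^m}Q_m$, where
\[
P_m=f_0f_1^{-1}\cdots f_{m-1}^{(-1)^{m-1}},\qquad Q_m=f_{m-1}^{(-1)^{m-1}}\cdots f_1^{-1}f_0 .
\]
Take $m=d$. The second formula then follows from (1).

(3) Write $h_l=(R\f)_l$. If $i>0$, the bending leaves $f_0$ alone. It replaces $h_{i-1}$ and $h_{j-1}$ by $h_{i-1}u'$ and $h_{j-1}u'$, where $u'=f_0^{-1}\bar u^{-1}f_0$, and it replaces each $h_l$ between them by $(f_0u^{-1}f_0^{-1})h_lu'$. Since $f_0u^{-1}f_0^{-1}=h_{i-1}u'h_{i-1}^{-1}$, this is the asserted bending. Also $W'=f_0^{-1}f_if_j^{-1}f_0=\gamma W^{-1}\gamma^{-1}$.

If $i=0$, then $c-1=\{j-1,k\}$. The entries $h_l$ with $l<j-1$ do not change. The entries $h_{j-1}$ and $h_k$ become $h_{j-1}u$ and $h_ku$, and those between them become $\bar uh_lu$. Here $\bar u=h_kuh_k^{-1}$ and $W'=h_{j-1}^{-1}h_k=W$.
\end{proof}

Let $\mathcal G$ be the group of germs at $+\infty$ of elements of $H$. It is left-orderable (see \cite{mann}), because it acts faithfully on the totally ordered set of sequences tending to $+\infty$, taken modulo a nonprincipal ultrafilter.

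Fix $n$ and put $N=nk$. Write each integer $t\geq 0$ as $t=\ell k+i-1$ with $1\leq i\leq k$, and define
\[
c_t=\{\ell,\ell+i\}\subset \Z/d,\qquad a(t)=a_i .
\]
Then $c_{t+N}=c_t+n$ and $a(t+N)=a(t)$.

\begin{lemma}\label{lem:in}
Let $(S_t)_{t\geq0}$ be tuples with $S_{t+1}=S_t^{c_t,v_t}$ and $R^nS_{t+N}=S_t$ for all $t$. Put $W_t=W_{c_t}(S_t)$, and suppose that $(W_tv_t^{-1})^{a(t)}=W_t$ near $+\infty$ for every $t\geq N$. Then there is a homomorphism $\pi_1(X_K^{(n)})\to\mathcal G$ whose image contains the germ of $W_0$.
\end{lemma}

\begin{proof}
Fix $\ell\geq n$, and let $\f=R^\ell S_{\ell k}$ and $\f'=R^{\ell+1}S_{(\ell+1)k}$. By Lemma \ref{lem:rot}(3), we pass from $\f$ to $\f'$ by bending along $\{0,1\},\dots,\{0,k\}$ in turn, say by $w_1,\dots,w_k$, and then applying $R$.

Let $b_0=f_0$ and $b_i=b_{i-1}w_i$. Just before the $i^{th}$ bending, the entries in positions $0$ and $i$ are $b_{i-1}$ and $f_i$. So $w_i$ commutes with $Y_i=b_{i-1}^{-1}f_i$. Define $\xi_i=Y_iw_i^{-1}$ and $\xi_0=\xi_{k+1}=\id$. The pair $(Y_i,w_i)$ is conjugate to $(W_t,v_t)$ or to $(W_t^{-1},v_t^{-1})$, where $t=\ell k+i-1$. Therefore $\xi_i^{a_i}=Y_i$ near $+\infty$. We also have $b_i=f_i\xi_i^{-1}$, which gives
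\begin{equation}\label{equ:a}
f_{i-1}^{-1}f_i=\xi_{i-1}^{-1}Y_i .
\end{equation}

After rotation, the $i^{th}$ bending becomes the bending along $\{i-1,k\}$ by $w_i$, and the later bendings do not affect position $i-1$. Hence $f'_{i-1}=b_{i-1}f_i^{-1}b_{i-1}w_i=b_{i-1}\xi_i^{-1}$ for $1\leq i\leq k$, while $f'_k=b_k$. It follows that
\begin{equation}\label{equ:b}
(f'_{i-1})^{-1}f'_i=\xi_iw_i\xi_{i+1}^{-1}=Y_i\,\xi_{i+1}^{-1}.
\end{equation}

All of these data depend only on $\ell$ modulo $n$. Send $x_{i,\ell}$ to the germ of $\xi_i$. Comparing \eqref{equ:b} for $\ell$ with \eqref{equ:a} for $\ell+1$ gives \eqref{equ:rel}. For $\ell=n$ we have $\f=S_0$, so $x_{1,0}^{a_1}$ is sent to the germ of $W_0$.
\end{proof}

\section{A criterion for the left-orderability of $\pi_1(X_K^{(n)})$}

Let $\tau_b$ denote the translation of $\R$ by $b$. We say that a tuple $\f$ is \emph{ordered at $s$} if
\[
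-1<s\leq 0<f_0(s)<f_1(s)<\dots<f_k(s).
\]
The goal of this section is the following theorem. Its hypotheses do not involve the $a_i$.

\begin{theorem}\label{thm:cri}
Let $\nu\geq0$ be an integer such that $e=(2\nu+1)d$ is at most $n$, and put $r=n-e$. Suppose that there is a tuple $\f^0$ with the following properties.
\begin{enumerate}
\item[(a)] $R^n\f^0=\f^0$.
\item[(b)] $A(\f^0)=\tau_\alpha$ and $B(\f^0)=\tau_\beta$, where $\delta=\alpha-\beta$ satisfies $\delta>0$ and $\beta\leq\nu\delta$.
\item[(c)] $R^m\f^0$ is ordered at $0$ for $0\leq m\leq r$.
\end{enumerate}
Then $\pi_1(X_K^{(n)})$ is left-orderable for all $a_1,\dots,a_k\geq1$.
\end{theorem}

The passage from a representation to an order is supplied by Boyer, Rolfsen and Wiest.

\begin{theorem}[{\cite[Theorem 1.1]{brw}}]\label{thm:brw}
If the fundamental group of a compact, connected, orientable, irreducible $3$-manifold maps nontrivially to a left-orderable group, then it is itself left-orderable.
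\end{theorem}

For the rest of this section we assume the hypotheses of Theorem \ref{thm:cri}, and all tuples have $A=\tau_\alpha$ and $B=\tau_\beta$. By Lemma \ref{lem:rot}(2),
\begin{equation}\label{equ:Re}
(R^{2d}\f)_l=\tau_\delta f_l\tau_\delta^{-1},\qquad (R^e\f)_l=Pf_l^{-1}Q,
\end{equation}
where $P=\tau_{\alpha+\nu\delta}$ and $Q=\tau_{\beta-\nu\delta}$. By (b), $Q(y)\leq y$ for all $y$. Since $d$ divides $e$, Lemma \ref{lem:rot}(3) shows that $R^e(\f^{c,u})$ is a bending $(R^e\f)^{c,u'}$ along the same chord $c=\{i,j\}$. Reading off the entries from \eqref{equ:Re}, we find
\begin{equation}\label{equ:gap}
W_c(R^e\f)=\gamma W_c(\f)^{-1}\gamma^{-1},\qquad u'=\gamma u^{-1}\gamma^{-1},\qquad \gamma=Q^{-1}f_i .
\end{equation}

By a \emph{component} of $W\in H$ we mean a component of $\{y: W(y)\neq y\}$. On a component, $W$ moves all points in the same direction.

\begin{lemma}\label{lem:root}
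Let $W(y)>y$, let $z>y$ and let $a\geq1$. On the component of $W$ containing $y$, there is an increasing homeomorphism $x$ with $x^a=W$ and $y\leq x^{a-1}(y)<z$. The first inequality is strict if $a\geq2$.
\end{lemma}

\begin{proof}
Choose $y=y_0<y_1<\dots<y_a=W(y)$ with $y_{a-1}<z$. For $1\leq i\leq a-1$, let $x$ map $[y_{i-1},y_i]$ onto $[y_i,y_{i+1}]$ by any increasing homeomorphism. Put $x=Wx^{1-a}$ on $[y_{a-1},y_a]$, and extend by $xW=Wx$.
\end{proof}

Call $u\in H$ \emph{$a$-admissible} for $W$ if $u$ commutes with $W$ and there is $\omega$, either a fixed point of $W$ or $+\infty$, such that
\[
u=\id \text{ below }\omega,\qquad (Wu^{-1})^a=W\text{ above }\omega .
\]
Above $\omega$, this says that $u=x^{a-1}$ for an $a^{th}$ root $x$ of $W$. In particular, $u$ preserves every component of $W$, and $u=\id$ if $a=1$. Admissibility survives when $W$ and $u$ are simultaneously conjugated or inverted.

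Let $\f$ be ordered at $s$. We say that $s'\in(-1,s)$ is \emph{close to $s$ for $\f$} if
\[
0<f_0(s')\qquad\text{and}\qquad f_l(s)<f_{l+1}(s')\quad\text{for }0\leq l<k .
\]
By continuity this holds for all $s'$ slightly smaller than $s$. It implies that $\f$ is ordered at $s'$. Two tuples \emph{agree up to $s$} if their corresponding entries are equal on $(-\infty,s]$.

\begin{lemma}\label{lem:small}
Let $\f$ be ordered at $s$, and let $s'$ be close to $s$ for $\f$. Suppose that $u$ commutes with $W_c(\f)$ and that $s'\leq u(s')\leq s$.
\begin{enumerate}
\item The tuple $\f^{c,u}$ is ordered at $s'$.
\item Suppose that $\tilde\f$ agrees with $\f$ up to $s$, and that $\tilde u$ commutes with $W_c(\tilde\f)$ and equals $u$ on $(-\infty,s']$. Then $\tilde\f^{c,\tilde u}$ agrees with $\f^{c,u}$ up to $s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s''=u(s')\in[s',s]$. The values at $s'$ of the new entries in positions $i,\dots,j$ are the images under $\bar u$ of
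\[
f_i(s')<f_{i+1}(s'')<\dots<f_{j-1}(s'')<f_j(s').
\]
The first and last of these values are $f_i(s'')$ and $f_j(s'')$. In every other position $l$ the value is $f_l(s')$. Closeness gives the remaining inequalities.

(2) Let $y\leq s'$. Then $\tilde u(y)=u(y)\leq s$, which settles all positions except $i<l<j$. There the new entry is $f_juf_j^{-1}f_lu$. Since $f_lu(y)\leq f_l(s)<f_j(s')$, the point $f_j^{-1}f_lu(y)$ lies below $s'$ and is the same for both tuples. So is its image under $f_ju$.
\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}\label{prop:seq}
There are tuples $S_t$, numbers $s_t$ and homeomorphisms $u_t$, for $t\geq0$, with $S_0=\f^0$, $s_0=0$ and $S_{t+1}=S_t^{c_t,u_t}$, such that the following hold.
\begin{enumerate}
\item For $0\leq m\leq r$, the tuple $R^mS_t$ is ordered at $s_t$, and $s_{t+1}$ is close to $s_t$ for $R^mS_t$.
\item The map $u_t$ is $a(t)$-admissible for $W_{c_t}(S_t)$, and $s_{t+1}\leq u_t(s_{t+1})\leq s_t$. The first inequality is strict if $t\geq N$ and $a(t)\geq2$.
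\item For $t\geq N$, the tuples $R^nS_t$ and $S_{t-N}$ agree up to $s_{t-N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
At each step we first choose $s_{t+1}$ close to $s_t$ for all of $S_t,RS_t,\dots,R^rS_t$. For $t<N$ we take $u_t=\id$. Then $S_t=\f^0$ for $t\leq N$, and (3) holds for $t=N$ by hypothesis (a).

Now let $t\geq N$. Write $a=a(t)$, $s'=s_{t+1}$ and $W=W_{c_t}(S_t)$. We must choose $u=u_t$. For $m\in\{0,\dots,r\}\cup\{n\}$, bending $S_t$ along $c_t$ by $u$ amounts to bending $R^mS_t$ along $c_t-m$ by $u^{(m)}$, where
\[
W^{(m)}:=W_{c_t-m}(R^mS_t)=\gamma_mW^{\epsilon_m}\gamma_m^{-1},\qquad u^{(m)}=\gamma_mu^{\epsilon_m}\gamma_m^{-1}.
\]
Here $\gamma_0=\id$ and $\epsilon_0=1$. The remaining $\gamma_m\in H$ and $\epsilon_m=\pm1$ are obtained from Lemma \ref{lem:rot}(3) for $m\leq r$, and from \eqref{equ:gap} for the step from $r$ to $n=r+e$. They do not depend on $u$.

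\smallskip
\emph{Step 1: the marked points.} Put
\[
p_m=\gamma_m^{-1}(s')\quad(0\leq m\leq r),\qquad p_n=\gamma_n^{-1}(s_{t-N}).
\]
For $m\leq r$, the tuple $R^mS_t$ is ordered at $s'$. By (3), the tuple $R^nS_t$ is ordered at $s_{t-N}$. So in all cases $W^{\epsilon_m}$ moves $p_m$ upward.

Let $m<r$, and write $\f=R^mS_t$ and $c_t-m=\{i,j\}$. If $i=0$, then $\gamma_{m+1}=\gamma_m$ and $\epsilon_{m+1}=\epsilon_m$. If $i>0$, then $\epsilon_{m+1}=-\epsilon_m$ and
\[
p_{m+1}=\gamma_m^{-1}f_i^{-1}f_0(s')<p_m .
\]
Next, write $\f=R^rS_t$ and $c_t-r=\{i,j\}$. Since $Q(s_{t-N})\leq0<f_i(s')$, we have $\epsilon_n=-\epsilon_r$ and
\[
p_n=\gamma_r^{-1}f_i^{-1}Q(s_{t-N})<p_r .
\]
Thus, once repetitions are removed, the sequence $p_0,\dots,p_r,p_n$ is strictly decreasing, and $W$ moves its terms in alternating directions. Distinct terms therefore lie in distinct components of $W$. The component containing $p_n$ is the lowest of these, and its upper endpoint $\omega'$ is finite.

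\smallskip
\emph{Step 2: the choice of $u$ above $\omega'$.} Let $m\leq r$. On the component containing $p_m$, use Lemma \ref{lem:root} to choose $u^{(m)}=x^{a-1}$, where $x^a=W^{(m)}$ and
\begin{equation}\label{equ:small}
s'\leq u^{(m)}(s')\leq s_t .
\end{equation}
By Step 1 these requirements do not conflict, since indices with the same $p_m$ impose the same condition. On each remaining component above $\omega'$, let $u=x^{a-1}$ for any $a^{th}$ root $x$ of $W$. Let $u$ fix the fixed points of $W$.

\smallskip
\emph{Step 3: the choice of $u$ below $\omega'$.} Put $s=s_{t-N}$ and $V=W_{c_{t-N}}(S_{t-N})$. Recall that $c_t-n=c_{t-N}$. The tuples $R^nS_t$ and $S_{t-N}$ agree up to $s$ and are ordered at $s$. Hence $(W^{(n)})^{-1}$ and $V^{-1}$, both of the form $f_j^{-1}f_i$, are equal on $(-\infty,s]$ and move $s$ downward.

Let $z\leq+\infty$ be the upper endpoint of the component of $V$ containing $s$. The identity map of $(-\infty,s]$ extends to a homeomorphism
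\[
\kappa:(-\infty,z)\to(-\infty,\gamma_n(\omega'))\qquad\text{with}\qquad \kappa V=W^{(n)}\kappa .
\]
Namely, set $\kappa(y)=(W^{(n)})^{\mu}V^{-\mu}(y)$ for any $\mu\geq0$ with $V^{-\mu}(y)\leq s$. Define $u$ below $\omega'$ by
\[
u^{(n)}=\kappa\,u_{t-N}\,\kappa^{-1}.
\]
As $u_{t-N}$ is $a$-admissible for $V$, the resulting map $u$ is $a$-admissible for $W$. Together with \eqref{equ:small} for $m=0$ and Lemma \ref{lem:root}, this proves (2).

By \eqref{equ:small} and Lemma \ref{lem:small}(1), each $R^mS_{t+1}$ with $m\leq r$ is ordered at $s_{t+1}$. Finally, $u_{t-N}(s_{t-N+1})\leq s$, so $u^{(n)}=u_{t-N}$ on $(-\infty,s_{t-N+1}]$. Lemma \ref{lem:small}(2) now gives (3) for $t+1$.
\end{proof}

It remains to pass to a limit. Put
\[
S_t^{[m]}=R^{mn}S_{t+mN}.
\]

\begin{lemma}\label{lem:agree}
For all $t,m\geq0$, the tuples $S_t^{[m]}$ and $S_t$ agree up to $s_t$.
\end{lemma}

\begin{proof}
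Let $\f$ be ordered at $s$, and let $\tilde\f$ agree with $\f$ up to $s$. For $y\leq s$ we have $f_0(y)\leq f_l(s)$ for every $l$, so $R\tilde\f$ agrees with $R\f$ up to $s$. For $y\leq0$ we have $Q(y)<f_l(s)$, so by \eqref{equ:Re} the tuple $R^e\tilde\f$ agrees with $R^e\f$ up to $0$.

We now use induction on $m$, the case $m=0$ being trivial. Assume that $S_{t+N}^{[m]}$ agrees with $S_{t+N}$ up to $s_{t+N}$. Apply the first observation $r$ times and then the second, as Proposition \ref{prop:seq}(1) permits. We find that $S_t^{[m+1]}=R^nS_{t+N}^{[m]}$ agrees with $R^nS_{t+N}$ up to $0$. By Proposition \ref{prop:seq}(3), the latter agrees with $S_t$ up to $s_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cri}]
Say that a sequence in $H$ \emph{converges} to $h\in H$ if, on each half-line $(-\infty,L]$, it is eventually equal to $h$. This notion is compatible with products and inverses.

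Fix $t$, and let $m_0=2d\mu$ with $\mu\geq0$. By \eqref{equ:Re}, $R^{m_0n}$ is conjugation by the translation by $\mu n\delta$. Apply Lemma \ref{lem:agree} with $t+m_0N$ in place of $t$, and conjugate. We see that all the tuples $S_t^{[m]}$ with $m\geq m_0$ agree up to the point
\[
y_\mu=s_{t+m_0N}+\mu n\delta ,
\]
and that their entries satisfy
\begin{equation}\label{equ:lim}
\mu n\delta<f_0(y_\mu)<f_1(y_\mu)<\dots<f_k(y_\mu).
\end{equation}
Since $\delta>0$, both $y_\mu$ and $\mu n\delta$ tend to $+\infty$. Hence $S_t^{[m]}$ converges to a tuple $S_t^\infty$ of homeomorphisms of $\R$. From $R^nS_{t+N}^{[m]}=S_t^{[m+1]}$ we get $R^nS_{t+N}^\infty=S_t^\infty$.

By Lemma \ref{lem:rot}(3), $S_{t+1}^{[m]}$ is the bending of $S_t^{[m]}$ along $c_t$ by an $a(t)$-admissible element $v_t^{[m]}$. This element is a quotient of entries of the two tuples, so it converges to some $v_t$. Then $S_{t+1}^\infty$ is the bending of $S_t^\infty$ along $c_t$ by $v_t$. Write $W_t=W_{c_t}(S_t^\infty)$.

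Let $t\geq N$. We claim that $(W_tv_t^{-1})^{a(t)}=W_t$ near $+\infty$. If $a(t)=1$, then $v_t=\id$ and the claim is clear. If $a(t)\geq2$, then Lemma \ref{lem:agree} and Proposition \ref{prop:seq}(2) give
\[
v_t^{[m]}(s_{t+1})=u_t(s_{t+1})>s_{t+1}\qquad\text{for all }m .
\]
So the point $\omega$ in the definition of admissibility for $v_t^{[m]}$ lies below $s_{t+1}$. The root equation therefore holds on $[s_{t+1},\infty)$ for every $m$, and it holds there in the limit.

Lemma \ref{lem:in} now provides a homomorphism $\pi_1(X_K^{(n)})\to\mathcal G$ whose image contains the germ of $W_0$. By \eqref{equ:lim}, $W_0$ moves arbitrarily large points, so this homomorphism is nontrivial. Two-bridge knots are prime, and cyclic branched covers of prime knots are irreducible \cite{plo}. Theorem \ref{thm:brw} completes the proof.
\end{proof}

\section{An application to special alternating two-bridge knots}

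We now construct the tuple required in Theorem \ref{thm:cri}.

\begin{lemma}\label{lem:seed}
Suppose that $d=3$ and $n\geq9$, or that $d\geq5$ and $n\geq d$. Then there is a tuple $\f$ with the following properties.
\begin{enumerate}
\item $R^n\f=\f$.
\item $A(\f)=\tau_{1-\beta}$ and $B(\f)=\tau_\beta$, where $\beta=\frac dn-\frac{d-3}{2}$.
\item $R^m\f$ is ordered at $0$ for $0\leq m\leq n-5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a hyperbolic triangle with vertices $z_0$, $O$, $C$ and angles $\pi/2$, $\pi/d$, $\pi/n$. Identify the circle at infinity with $\R/\Z$ by the counterclockwise visual angle at $C$. Let $h$ be the half-turn about $z_0$, and let $w$ be the counterclockwise rotation by $2\pi/d$ about $O$. Lift them to $H$ so that $h^2=w^d=\tau_1$. For one of the two orientations of the triangle, we have the triangle group relation
\[
h\,w\,\tau_{1/n}=\tau_1 .
\]
(The left side is an integer translation, and shrinking the triangle to a point shows that the integer is $1$.) Thus $\zeta=hw$ equals $\tau_{1-1/n}$. Define
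\[
f_l=w^lhw^{-l}.
\]
This is the lift of the half-turn about $z_l=w^l(z_0)$ that satisfies $y<f_l(y)<y+1$. Note that $f_l^{-1}=f_l\tau_{-1}$.

(1) We have $(R\f)_l=hf_{l+1}^{-1}h=hf_{l+1}h^{-1}=\zeta f_l\zeta^{-1}$. Hence $R^m\f=\zeta^m\f\zeta^{-m}$, and $\zeta^n$ commutes with every $f_l$.

(2) Since $w^{-1}h=\zeta^{-1}\tau_1=\tau_{1/n}$,
\begin{align*}
A(\f)&=\tau_{-k/2}\,f_0f_1\cdots f_k=\tau_{-k/2}\,\zeta^dw^{-d}=\tau_{1-\beta},\\
B(\f)&=\tau_{-k/2}\,f_k\cdots f_1f_0=\tau_{-k/2}\,w^d(w^{-1}h)^d=\tau_\beta .
\end{align*}

(3) The points $z_0,\dots,z_k$ are the vertices, in counterclockwise order, of a regular polygon centered at $O$. Let $L_l$ be the geodesic through $z_l$ and $z_{l+1}$. Its endpoints divide the circle into two open arcs: an \emph{inner} arc on the side of the polygon, and an \emph{outer} arc. The image of a point $y$ under $f_l$ is the far endpoint of the geodesic from $y$ through $z_l$. Therefore $f_l(y)<f_{l+1}(y)$ exactly when $y$ lies in the inner arc of $L_l$.

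Let $E$ be the outer arc of $L_k$. The half-turn $h$ exchanges the two sides of $L_0$, and also the two sides of $L_k$. So $\zeta E$ is the inner arc of $L_0$, and $\zeta^{-1}E$ is the inner arc of $L_{k-1}$. The edges of a convex polygon that are visible from an exterior point, including those seen edge-on, are consecutive. Consequently a point of $E\cap\zeta E\cap\zeta^{-1}E$ lies in the inner arcs of all of $L_0,\dots,L_{k-1}$. In other words,
\begin{equation}\label{equ:E}
y-\tfrac1n,\ y,\ y+\tfrac1n\in E\quad\Longrightarrow\quad f_0(y)<f_1(y)<\dots<f_k(y).
\end{equation}

We next estimate the length of $E$. The point $z_k=w^{-1}(z_0)=\zeta^{-1}(z_0)$ is the reflection of $z_0$ in the line $OC$, so $L_k$ separates $O$ from $C$. Hence the complement of $E$ subtends an angle $2\psi<\pi$ at $C$. The distance $D$ from $C$ to $z_0$ satisfies $\cosh D=\cos(\pi/d)/\sin(\pi/n)$. In the Klein model centered at $C$ we read off $\cos\psi=\tanh D\cos(\pi/n)$. Thus
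\[
\sin^2\psi=\sin^2(\pi/n)\left(1+\frac{\cos^2(\pi/n)}{\cos^2(\pi/d)}\right)<5\sin^2(\pi/n).
\]
For $n\geq7$ we have $3-4\sin^2(\pi/n)>\sqrt5$, and so $\sin\psi<\sin(3\pi/n)$. For $n\leq6$ we have $\psi<\pi/2\leq3\pi/n$. In both cases $\psi<3\pi/n$, so $E$ is longer than $(n-3)/n$.

We may therefore choose the origin of $\R/\Z$ so that $E$ contains $m/n$ for $-1\leq m\leq n-4$. This change of origin does not affect (1) or (2). Now $\zeta^{-m}(0)\equiv m/n \bmod 1$. By \eqref{equ:E}, the entries of $R^m\f=\zeta^m\f\zeta^{-m}$ take increasing values at $0$ for $0\leq m\leq n-5$. These values are positive, because every $f_l$ moves every point upward.
\end{proof}

\begin{theorem}\label{thm:tb}
Let $K=K(a_1,\dots,a_{2g})$ with all $a_i\geq 1$. Then $\pi_1(X_K^{(n)})$ is left-orderable for all $n\geq 9$ if $g=1$, and for all $n\geq 2g+1$ if $g\geq 2$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:cri} to the tuple of Lemma \ref{lem:seed}, for which $\delta=1-2\beta$.

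If $g\geq2$, take $\nu=0$, so that $e=d\leq n$. Then $\beta\leq1-\frac{d-3}{2}\leq0$ and $\delta\geq1$.

If $g=1$, take $\nu=1$, so that $e=9\leq n$. Then $\beta=3/n\leq1/3$ and $\delta=1-6/n\geq1/3$.

In both cases (a) and (b) hold. So does (c), since $r=n-e\leq n-5$.
\end{proof}

\begin{corollary}
Let $K'$ be a prime knot whose group maps onto the group of a knot $K$ as in Theorem \ref{thm:tb}, with a meridian sent to a meridian. Then $\pi_1(X_{K'}^{(n)})$ is left-orderable for the same values of $n$.
\end{corollary}

\begin{proof}
The epimorphism induces a surjection $\pi_1(X_{K'}^{(n)})\to\pi_1(X_K^{(n)})$. Apply \cite{plo} and Theorem \ref{thm:brw}.
\end{proof}

We close with the case of genus one.

\begin{example}
For $K=K(a,b)$ with $a,b\geq1$, we have $p=4ab-1$. The bound \eqref{equ:tran} gives the following ranges.
\begin{center}
\begin{tabular}{c|cccc}
$K$ & $5_2=K(1,2)$ & $7_2=K(1,3)$ & $7_4=K(2,2)$ & $K(10,10)$\\ \hline
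\eqref{equ:tran} & $n\geq9$ & $n\geq11$ & $n\geq13$ & $n\geq63$
\end{tabular}
\end{center}
Theorem \ref{thm:tb} gives $n\geq9$ in every case. So the range that Hu \cite{hu} found for $5_2$ is valid for all genus one two-bridge knots with $p\equiv3\bmod4$, and it is new whenever $ab\geq3$. For instance, the single $(2,3,9)$ triangle group, for which $\alpha=2/3$ and $\beta=\delta=1/3$, shows that $\pi_1(X_{K(a,b)}^{(9)})$ is left-orderable for all $a,b\geq1$. These knots have no left-orderable cover of degree $n\leq5$ \cite{ba}, and the knots $K(a,-b)$ have none of any degree \cite{dpt}. Among two-bridge knots of genus one, the question thus remains open only for $K(a,b)$ with $ab\geq2$ and $n=6,7,8$.
\end{example}

\end{document}
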